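\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\writhe}{\mathrm{wr}}
\newcommand{\rot}{\mathrm{rot}}

\title{Kashaev's spectral R-matrices and the colored Jones polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Garoufalidis and Kashaev that the knot invariants built from Kashaev's R-matrices with spectral parameters are the colored Jones polynomials at roots of unity. After a discrete Fourier transformation these R-matrices differ from the quantum group ones by a gauge factor and by entries that no diagram can use. The comparison extends to links and to complex colors, where it gives the Akutsu--Deguchi--Ohtsuki invariants. As an application we write all these invariants as sums over Kauffman states of higher level.
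\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $N>1$ and a primitive $N$th root of unity $\zeta$. We compare two families of invariants of a knot $K$ in $S^3$, both indexed by a color $m\in\{0,\dots,N-1\}$:
\begin{enumerate}
\item the $N\times N$ matrices $\langle K\rangle_{N,m}$, which Garoufalidis and Kashaev \cite{GK} build from the R-matrices $r(x;m,n)$ that Kashaev derived in 1994 from the pentagon identity \cite{K2};
\item the values $J_{m+1}(K;\zeta)$ of the Jones polynomial colored by the representation of dimension $m+1$, normalized to be $1$ on the unknot.
\end{enumerate}
It is conjectured in \cite[Section 3]{GK} that the two families agree. We settle this conjecture:

\begin{teo}\label{main}
For every knot $K$, every $N>1$ and every $m\in\{0,\dots,N-1\}$ we have $\langle K\rangle_{N,m}=J_{m+1}(K;\zeta)\,\Id$.
\end{teo}

Our crossing conventions are fixed in Sections \ref{sums} and \ref{qg}. Exchanging positive and negative crossings in one of them replaces $K$ by its mirror image.

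The R-matrices in (1) act on $\C^N\otimes\C^N$ whatever the color. They are nontrivial even for $m=0$, where the theorem says that the state sum of every knot collapses to the identity. To our knowledge, the equality had been proved for all knots only when $m=N-1$ (see also the survey \cite{Bi}). In that case (1) is the Kashaev invariant \cite{K1}, and Murakami and Murakami \cite{MM} conjugated one enhanced Yang--Baxter operator into the other. For odd $N$, Baseilhac and Benedetti \cite{BB} then identified the Kashaev invariant with a quantum hyperbolic state sum. They applied a discrete Fourier transformation to the matrix dilogarithms at a crossing, and compared Yang--Baxter operators one crossing at a time.

We follow the method of \cite{BB}. For $m<N-1$ the local comparison leaves a remainder, because in the Fourier basis an index may pass from $N-1$ back to $0$. Such an entry lowers the sum of the indices by $N$, and no entry raises it. A global count then shows that the remainder never contributes. This argument does not need the color to be an integer, and it gives:

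\begin{teo}\label{complex}
Let $t\in\C^*$. Multiply each entry $\langle i,j|r(1;0,0)|k,l\rangle$ by $t^u$, where $u\in\{0,\dots,N-1\}$ is the residue of $i-k$. The result defines an enhanced Yang--Baxter operator on $\C^N$, whose invariant is the $N$th Akutsu--Deguchi--Ohtsuki (ADO) invariant \cite{ADO}.
\end{teo}

The matrices $r(x;m,n)$ also apply to links, with one color on each component. We determine these invariants in Corollary \ref{links}. They do not depend on the continuous spectral parameters, they are ADO invariants at integer weights, and with two or more components they vanish unless the open component has color $N-1$.

In Section \ref{kauffman} we return to the original basis. There the ADO invariants, and hence the numbers $J_{m+1}(K;\zeta)$, become sums over the lattice points of a dilate of the polytope of Kauffman states. This bounds the Newton polytope of the ADO invariants of an alternating link. The local calculations are postponed to Section \ref{compute}.

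Several ingredients have earlier sources. The Fourier transformation is already applied to $r(x;m,n)$ in \cite[Section 3.2]{GK}, to prove a gauge symmetry; we redo the calculation because we need complex colors. Weights of Kashaev's type arise as degenerate limits of the holonomy R-matrices of McPhail-Snyder and Reshetikhin \cite{MR}, who relate these limits to the Kashaev and ADO R-matrices. Modules on which one generator acts cyclically were used in \cite{GP}, and formula \eqref{pos} is a cyclic form of the weights in \cite{Big}. The specialization of ADO invariants of knots to colored Jones values is known (see \cite{Wi}), and we include a short proof. The counting argument in Theorem \ref{states} goes back to Yokota's reduction of Kashaev's sum \cite{Yo}.
\medskip

\noindent{\bf Notations.} We take $\zeta=\exp(2\pi\sqrt{-1}/N)$; the other primitive roots follow by Galois conjugation. We put $\Ii_N=\{0,\dots,N-1\}$ and write $[a]\in\Ii_N$ for the residue of $a\in\Z$. For $s\in\Z$ define $(z)_s$ by
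$$(z)_0=1,\qquad (z)_{s+1}=(z)_s\,(1-z\zeta^s),$$
so that $(z)_N=1-z^N$. For $0\le s\le d<N$, the symbol $\binom ds$ is the Gaussian coefficient $(\zeta)_d/((\zeta)_s(\zeta)_{d-s})$. A star on a number denotes complex conjugation, and $P$ is the flip of two tensor factors.

\section{Spectral R-matrices and planar state sums}
\subsection{The R-matrices}
Let $V=\C^N$, with basis $|k\rangle$, $k\in\Z/N\Z$, and let $X|k\rangle=|k+1\rangle$. Put $w(x|s)=1/(x\zeta)_s$. The R-matrix of \cite{K2,GK} is
\begin{equation}\label{r}
\langle i,j|r(x;m,n)|k,l\rangle=\frac{1-x^N}{N(1-x)}\,\zeta^{(i-k+n)(l-j)}\,
\frac{w(x/\zeta|j-i-m)\,w(x|l-k+n)}{w(x/\zeta|j-k+n-m)\,w(x/\zeta|l-i)}.
\end{equation}
For $t\in\C^*$ we define $\rho_t(x)\in{\rm End}(V\otimes V)$ by
\begin{equation}\label{rho}
\langle i,j|\rho_t(x)|k,l\rangle=\frac{t^u}{N}\,\zeta^{u(l-j)}\,(x\zeta^{j-i})_u\,(x\zeta^{l-k+1})_{N-1-u},\qquad u=[i-k],
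\end{equation}
and we put $R_t(x)=P\rho_t(x)$. The next lemma is proved in Section \ref{basic}.

\begin{lem}\label{rewrite}
If $t=\zeta^{-m}$, then $P\,r(x;m,n)=(X^m\otimes1)\,R_t(x)\,(X^{-n}\otimes1)$.
\end{lem}

In particular $r(x;m,n)$ is polynomial in $x$, and $R_t(1)$ is the operator of Theorem \ref{complex}. Note that $\rho_1(x)=r(x;0,0)$ is the matrix $r(x)/(1-x^N)$ of \cite[Section 6.7]{BB}, which comes from the four tetrahedra of an octahedron. All these operators are invertible by Proposition \ref{fourier}.

\subsection{From R-matrices to state sums}\label{sums}
Throughout, $\Dd$ is a diagram of an oriented $(1,1)$-tangle, generic for the height function. The open component is called the first one.
\medskip

\noindent{\bf Convention.} {\it The two ends of $\Dd$ and both strands of every crossing point upwards. Operators are read along the orientation.}
\medskip

The {\it edges} of $\Dd$ are obtained by cutting it at the crossings. By the convention, every edge has as many maxima as minima. Put $\eta=1$ at a maximum and $\eta=-1$ at a minimum. Call an extremum {\it marked} if it is run from left to right.

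Give each component a {\it color} $t\in\C^*$ and a {\it rapidity} $y\in\C^*$. We place operators on $\Dd$ as follows.
\smallskip

(R1) A crossing of sign $\epsilon$ carries $R_t(x)^\epsilon$, where $t$ is the color of the overstrand and $x=y_{\rm over}/y_{\rm under}$.
\smallskip

(R2) A marked extremum carries $X^\eta$. The other extrema carry the identity.
\smallskip

\noindent Contraction of all internal indices gives $Z(\Dd)\in{\rm End}(V)$.

Suppose that each color has the form $t=\zeta^{-m}$ with $m\in\Ii_N$; we then also call $m$ the color. In (R1) we may use $(P\,r(x;m,n))^\epsilon$ instead, where $m$ and $n$ belong to the overstrand and the understrand. We denote the resulting operator by $Z'(\Dd)$.

Let $\Dd$ represent a knot, so that $x=1$ at every crossing. Denote by $\writhe$ its writhe and by $\rot$ the sum of $\eta$ over its marked extrema. The integer $\writhe+\rot$ is even, since its parity is unchanged by crossing changes and Reidemeister moves.

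\begin{defi}\label{def}
{\rm For a diagram $\Dd$ of a knot $K$ with color $m$, put
$$\langle K\rangle_{N,m}=\zeta^{-m(\writhe+\rot)/2}\,Z'(\Dd).$$}
\end{defi}

\begin{remark}
{\rm This is the invariant of \cite{GK}, written in the language of enhanced Yang--Baxter operators \cite{Tu}. The translation involves no choice. By Lemma \ref{unique}, the multiples of $X$ are the only operators on a closing arc for which a curl acts by a scalar. The prefactor is the one that makes every curl act by the identity. Independence of the diagram will also follow from our proof.}
\end{remark}

\section{Comparison with the quantum group}
\subsection{The Fourier basis}
For $c\in\Ii_N$ put $e_c=N^{-1}\sum_k\zeta^{-ck}|k\rangle$. Then $Xe_c=\zeta^ce_c$. In Section \ref{dft} we prove:

\begin{prop}\label{fourier}
Let $c,d\in\Ii_N$ and $z=t\zeta^c$. Then
\begin{align}
R_t(x)(e_c\otimes e_d)&=\sum_{s=0}^d x^s\binom ds z^{d-s}(z)_s\ e_{d-s}\otimes e_{[c+s]},\label{pos}\\
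R_t(x)^{-1}(e_d\otimes e_c)&=\sum_{s=0}^d(-x)^s\zeta^{-s(d-s)-s(s-1)/2}\binom ds z^{-d}(z)_s\ e_{[c+s]}\otimes e_{d-s}.\label{neg}
\end{align}
\end{prop}

A {\it Fourier state} labels the edges of $\Dd$ by $\Ii_N$ so that, at each crossing, the overstrand passes from $c$ to $[c+s]$ and the understrand from $d$ to $d-s$, for some $s\ge0$. Since $X$ is diagonal, the entries of $Z(\Dd)$ and $Z'(\Dd)$ in the basis $(e_c)$ are sums over Fourier states.

We say that a crossing {\it overflows} if $c+s\ge N$. When $t=\zeta$, that is $m=N-1$, the factor $(z)_s$ kills these entries. For every other color some of them survive, for instance the one with $c=N-1$ and $d=s=1$. Nevertheless:

\begin{lem}\label{overflow}
In a Fourier state no crossing overflows, and the two ends have the same label.
\end{lem}
\begin{proof}
At each crossing, subtract the sum of the outgoing labels from the sum of the incoming ones. The result is $N$ if the crossing overflows and $0$ otherwise. Add these differences over all crossings. The internal edges cancel, so that $c_{\rm bottom}-c_{\rm top}$ is $N$ times the number of overflows. As $|c_{\rm bottom}-c_{\rm top}|<N$, both quantities vanish.
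\end{proof}

Put $v=\exp(\pi\sqrt{-1}/N)$ and $v^a=\exp(\pi\sqrt{-1}a/N)$ for $a\in\C$. For each component choose $\lambda\in\C$ with $t=v^{-2\lambda}$, taking $\lambda=m$ for an integer color. In a Fourier state, an edge with label $c$ has {\it degree} $\gamma=(c,\lambda)\in\Z\times\C$. By Lemma \ref{overflow}, every crossing preserves the total degree.

\begin{lem}\label{gauge}
Let $\phi$ be a $\C^*$-valued bicharacter of $\Z\times\C$. In every Fourier state,
$$\prod_{\rm crossings}\frac{\phi(\gamma_{\rm upper\ left},\gamma_{\rm upper\ right})}{\phi(\gamma_{\rm lower\ left},\gamma_{\rm lower\ right})}=1.$$
\end{lem}
\begin{proof}
A generic horizontal line meets edges of degrees $\gamma_1,\gamma_2,\dots$, from left to right. Put $\sigma_i=1$ if the $i$th one points upwards there, and $\sigma_i=-1$ otherwise. Set
$$\Phi=\prod_{i<j}\phi(\sigma_i\gamma_i,\sigma_j\gamma_j).$$
Then $\Phi=1$ at the bottom and at the top of $\Dd$. Move the line upwards. A crossing multiplies $\Phi$ by its factor in the statement, because it preserves the total degree. An extremum of an edge of degree $\gamma$ multiplies $\Phi$ by $\phi(\gamma,\gamma)^\eta$. The latter factors cancel on each edge.
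\end{proof}

\subsection{The quantum group state sums}\label{qg}
Put $\{a\}=v^a-v^{-a}$ and $\{s\}!=\{1\}\cdots\{s\}$. For $\lambda\in\C$, the unrolled quantum group of $sl_2$ acts on the span $V_\lambda$ of $e_0,\dots,e_{N-1}$ by
$$He_c=(\lambda-2c)e_c,\qquad Ee_c=\frac{\{c\}}{\{1\}}e_{c-1},\qquad Fe_c=\frac{\{\lambda-c\}}{\{1\}}e_{c+1},$$
with $e_{-1}=e_N=0$. We use the coproduct of \cite{Ha}, for which the braiding is $P\Rr$ with
$$\Rr=v^{H\otimes H/2}\sum_{s=0}^{N-1}v^{s(s-1)/2}\,\frac{\{1\}^{2s}}{\{s\}!}\,F^s\otimes E^s.$$
The opposite coproduct, used in \cite{GPT,CGP}, corresponds to turning the diagram over about a vertical axis and gives the same invariants.

Place $(P\Rr)^{\pm1}$ at the crossings and $v^{\eta(N-1)H}$ at the marked extrema. Denote the contraction by $Q(\Dd)$. Its entries are entire functions of the weights $\lambda$. We use the following standard facts; see \cite{ADO,GPT,CGP} for the first two and \cite{Ha} for the third.
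\smallskip

(F1) $Q(\Dd)=A(\Dd)\,\Id$, where the scalar $A(\Dd)$, the {\it ADO invariant}, depends only on the colored framed tangle. A positive curl multiplies it by $v^{\lambda(\lambda+2-2N)/2}$. (For integer weights this follows by continuity.)
\smallskip

(F2) Put $\mathsf d(\lambda)=\{\lambda+1\}/\{N(\lambda+1)\}$. If no weight is an integer, then $\mathsf d(\lambda_1)A(\Dd)$ depends only on the colored framed link obtained by closing $\Dd$.
\smallskip

(F3) Let $\Dd$ represent a knot $K$, and let $\lambda=m\in\Ii_N$. Restrict all labels to $\{0,\dots,m\}$ and place $v^{-\eta H}$ at the marked extrema. The contraction is then $v^{\writhe\,m(m+2)/2}J_{m+1}(K;\zeta)\,\Id$.

\subsection{From the cyclic state sums to the ADO invariants}
Define
$$\kappa(\Dd)=\frac12\sum_{\rm crossings}\epsilon\,\lambda_{\rm over}\lambda_{\rm under}+(N-1)\sum_{\rm marked\ extrema}\eta\,\lambda .$$

\begin{teo}\label{compare}
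For all colors and rapidities, $Z(\Dd)=v^{-\kappa(\Dd)}A(\Dd)\,\Id$. If all colors are integers, then $Z'(\Dd)=Z(\Dd)$.
\end{teo}
\begin{proof}
By Lemma \ref{overflow}, the operators $Z(\Dd)$, $Z'(\Dd)$ and $Q(\Dd)$ are sums over the same set of states. We compare the weights of one state.

The factor $x^s$ at a crossing equals $y_{\rm over}^{\,s}\,y_{\rm under}^{-s}$, and the two exponents are the increments of the labels along the two strands. The increments add up to zero on each component, including the open one. So the rapidities cancel, and we may take $x=1$.

By Lemma \ref{rewrite}, a crossing weight of $Z'$ is the corresponding weight of $Z$ times a ratio as in Lemma \ref{gauge}, with
$$\phi((c,\lambda),(d,\lambda'))=v^{2c\lambda'}.$$
Hence $Z'(\Dd)=Z(\Dd)$.

By Lemma \ref{braiding}, a crossing weight of $Q$ is the weight of $Z$ times $v^{\epsilon\lambda_{\rm over}\lambda_{\rm under}/2}$ and a ratio of the same kind, with
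$$\phi((c,\lambda),(d,\lambda'))=v^{(c-\lambda)d}.$$
At the marked extrema we have $v^{(N-1)H}=v^{(N-1)\lambda}X$. Lemma \ref{gauge} gives $Q(\Dd)=v^{\kappa(\Dd)}Z(\Dd)$, and (F1) concludes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{compare}, $Z'(\Dd)=Z(\Dd)$ is a scalar. We compute it with the label $0$ at the bottom end.

Take a state of nonzero weight and follow the knot from that end. At an underpass the label does not increase. At an overpass from $c$ to $c+s$, the weight contains the factor $(\zeta^{c-m})_s$, which vanishes if $c\le m<c+s$. There is only one component, so all labels lie in $\{0,\dots,m\}$.

Thus the sum runs over the states of (F3). The crossing weights compare as in the proof of Theorem \ref{compare}, and now $v^{-H}=v^{-m}X$. Therefore
$$v^{\writhe\,m(m+2)/2}J_{m+1}(K;\zeta)\,\Id=v^{\writhe\,m^2/2-m\,\rot}\,Z'(\Dd).$$
This reads $J_{m+1}(K;\zeta)\,\Id=\zeta^{-m(\writhe+\rot)/2}Z'(\Dd)=\langle K\rangle_{N,m}$. \qed

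\subsection{Proof of Theorem \ref{complex}, and the case of links}
The operator $R=R_t(1)$ satisfies the Yang--Baxter equation by Lemma \ref{ybe}. It commutes with $X\otimes X$ by \eqref{pos}. Theorem \ref{compare} and (F1), applied to the two curls closed on the right, give
$${\rm Tr}_2(R\,(1\otimes X))=t^{N-1}\Id,\qquad{\rm Tr}_2(R^{-1}(1\otimes X))=\Id.$$
So $(R,X,\alpha,\alpha)$, with $\alpha^2=t^{N-1}$, is an enhanced Yang--Baxter operator. Theorem \ref{compare} identifies its invariant. In particular, the ADO polynomial of a knot with zero framing is
\begin{equation}\label{ado}
{\rm ADO}_N(K;t)\,\Id=t^{-(N-1)(\writhe+\rot)/2}\,Z(\Dd).
\end{equation}
This proves Theorem \ref{complex}. \qed

\begin{cor}\label{links}
Let $\Dd$ have at least two components, with colors $m_1,m_2,\ldots\in\Ii_N$. Then $Z'(\Dd)=v^{-\kappa(\Dd)}A(\Dd)\,\Id$ for all rapidities. It vanishes unless $m_1=N-1$.
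\end{cor}
\begin{proof}
The first claim is part of Theorem \ref{compare}. Let $\Dd_2$ present the same framed link, opened along the second component. For non-integer weights, (F2) gives
$$A(\Dd)=\frac{\{N(\lambda_1+1)\}}{\{\lambda_1+1\}}\,\mathsf d(\lambda_2)\,A(\Dd_2).$$
The fraction tends to $0$ as $\lambda_1\to m_1\in\{0,\dots,N-2\}$. So $A(\Dd)=0$ when $\lambda_1=m_1$ and the other weights are not integers. By continuity it vanishes for all values of the other weights.
\end{proof}

\section{Kashaev's and Kauffman's state sums}\label{kauffman}
\subsection{States of higher level}
Let $\Dd$ be connected, with at least one crossing. It has two unbounded regions, and as many bounded regions as crossings. The bounded regions are discs.

A {\it state of level $N-1$} puts a nonnegative integer at each corner of each crossing, so that:
\begin{itemize}
\item the sum is $N-1$ around every crossing;
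\item the sum is $N-1$ in every bounded region;
\item the corners of the unbounded regions carry $0$.
\end{itemize}
The states of level $1$ are those of Kauffman \cite{Ka}. At a crossing, write $p_1,p_2,p_3,p_4$ for the integers at the bottom, right, top and left corners, and $t$ for the color of the overstrand. According to the sign of the crossing, put
$$W_+=\frac{N\,\zeta^{-p_1}\,t^{p_1+p_2}}{(\zeta)^*_{p_1}(\zeta)_{p_2}(\zeta)^*_{p_3}(\zeta)_{p_4}},\qquad
W_-=\frac{N\,\zeta^{p_1}\,t^{-p_1-p_4}}{(\zeta)_{p_1}(\zeta)^*_{p_2}(\zeta)_{p_3}(\zeta)^*_{p_4}}.$$

\begin{teo}\label{states}
We have $Z(\Dd)=\big(\sum_p\prod_{\rm crossings}W_\pm\big)\Id$, where $p$ runs over the states of level $N-1$.
\end{teo}
\begin{proof}
Take all rapidities equal to $1$ and expand $Z(\Dd)$ in the basis $|k\rangle$. By Lemma \ref{weights}, a labeling of nonzero weight determines corner integers with sum $N-1$ at each crossing, and its weight is $\prod W_\pm$.

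Run along the boundary of a bounded region $\Omega$, keeping $\Omega$ on the right. At a corner the label increases, modulo $N$, by the corner integer, and by an extra $1$ if it is a top corner. At a marked extremum it increases by $\eta$ if we follow the orientation of $\Dd$, and by $-\eta$ otherwise.

We move rightwards at the extrema where $\Omega$ lies below, and leftwards at those where it lies above. So the marked extrema are the ones with $\Omega$ below that we run along the orientation, and the ones with $\Omega$ above that we run against it. Apart from the corner integers, the total increment is therefore
$$\Big(\#\{\text{top corners}\}-\sum_{\Omega\ {\rm above}}\eta\Big)+\sum_{\rm run\ along}\eta .$$
The bracket is the Euler characteristic of $\Omega$, computed from the height function, so it equals $1$. The last sum vanishes edge by edge. Hence the corner integers of $\Omega$ add up to $-1$ modulo $N$, and their sum is at least $N-1$.

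The sum over all corners is $N-1$ times the number of crossings, which is also the number of bounded regions. So equality holds in every bounded region, and the unbounded regions carry $0$. We have obtained a state of level $N-1$.

Conversely, a state of level $N-1$ prescribes increments that add up to $0$ modulo $N$ around every crossing and every bounded region. By planarity it comes from a unique labeling with a given bottom label $k$. Following the boundary of an unbounded region, we see that the top label is $k+\delta$, with $\delta$ independent of the state. Thus $Z(\Dd)=\big(\sum_p\prod W_\pm\big)X^\delta$. Since $Z(\Dd)$ is a scalar, either $X^\delta=\Id$ or the sum is zero.
\end{proof}

For example, the states of the closure of $\sigma_1^3$ are determined by the three right corners, and \eqref{ado} gives
$${\rm ADO}_N(3_1;t)=\zeta\sum_{a+b+c=N-1}\frac{N\,(t/\zeta)^{a-c}}{(\zeta)^*_a(\zeta)_b(\zeta)^*_c}.$$
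For $N=3$ this is $\zeta^2t^2+t+\zeta-\zeta^2+\zeta^2t^{-1}+t^{-2}$. Its values at $t=1,\zeta^{-1},\zeta^{-2}$ are $1$, $1$ and $1+6\zeta$. These are the values of $J_1$, $J_2$ and $J_3$ on the positive trefoil.

\begin{remark}
{\rm For a knot, the sum in Theorem \ref{states} at $t=\zeta$ is the Kashaev invariant up to a power of $\zeta$, while at $t=1$ it equals $1$. Corresponding terms differ only by $\zeta$ raised to a linear form in $p$ that does not depend on $N$. So the moduli of the terms cannot determine the growth that the Volume Conjecture predicts. Compare with \cite[Section 5]{BB}.}
\end{remark}

\subsection{Alternating links}
Regard the scalar $Z(\Dd)$ as a Laurent polynomial $Z_N$ in the colors. For $N=2$, Theorem \ref{states} is Kauffman's state sum for the multivariable Alexander polynomial, up to a unit and, for two or more components, a factor $1-t_1$.

\begin{cor}
If $\Dd$ is connected and alternating, then the Newton polytope of $Z_N$ is contained in $N-1$ times that of $Z_2$.
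\end{cor}
\begin{proof}
By K\"onig's theorem on regular bipartite multigraphs, a state of level $N-1$ is a sum of $N-1$ states of level $1$. The exponents of the colors are linear in the state. So it is enough to show that no cancellation occurs in $Z_2$.

Number the regions so that the index increases by $1$ when we cross an upward strand from right to left. At a crossing, the bottom and top corners have some index $i$, the right corner has index $i-1$, and the left corner has index $i+1$. As $\Dd$ is alternating, we can shift the numbering so that $i$ is even at positive crossings and odd at negative ones.

Multiply each corner integer by the integer part of half its index, and add. By the region conditions the result does not depend on the state. By the crossing conditions it equals a constant minus $\sum_+p_2-\sum_-p_4$, where the sums run over the positive and the negative crossings. So this difference is constant, and the total degree of a state is $\sum\epsilon p_1$ plus a constant. For $N=2$ the coefficient of a state is $(-1)^{\sum p_1}$. Hence states with the same monomial have the same sign.
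\end{proof}

For knots this bound also follows from the genus bound of \cite{LV} and the theorem of Crowell and Murasugi.

\section{Local computations}\label{compute}
\subsection{Basic identities}\label{basic}
For $u\in\Ii_N$ we have
\begin{gather}
(z)_u=\sum_{p=0}^u(-1)^p\zeta^{p(p-1)/2}\binom up z^p,\label{bin1}\\
(z\zeta^{u+1})_{N-1-u}=\frac{1-z^N}{(z)_{u+1}}=\sum_{p=0}^{N-1-u}\binom{u+p}{p}z^p,\label{bin2}\\
(\zeta)_{N-1-u}\,(\zeta)^*_u=N.\label{compl}
\end{gather}
The first is the $q$-binomial theorem. In the second, the left side has degree less than $N$, so its coefficients are those of the power series $1/(z)_{u+1}$. The third is $\prod_{a=1}^{N-1}(1-\zeta^a)=N$.

\begin{proof}[Proof of Lemma \ref{rewrite}]
We have $w(x/\zeta|s)=1/(x)_s$ and $w(x|s)=(1-x)/(x)_{s+1}$. With $j'=j-m$ and $k'=k-n$, the entry \eqref{r} becomes
$$\frac{1-x^N}{N}\,\zeta^{(i-k')(l-j'-m)}\,\frac{(x)_{j'-k'}\,(x)_{l-i}}{(x)_{j'-i}\,(x)_{l-k'+1}}.$$
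This is $N$-periodic in $k'$, so we may take $k'=i-u$ with $u\in\Ii_N$. The last fraction is then $(x\zeta^{j'-i})_u/(x\zeta^{l-i})_{u+1}$. By the first equality in \eqref{bin2}, the entry is $\langle i,j'|\rho_t(x)|k',l\rangle$ with $t=\zeta^{-m}$.
\end{proof}

\subsection{The Fourier transformation}\label{dft}
\begin{proof}[Proof of Proposition \ref{fourier}]
The coefficient of $e_a\otimes e_b$ in $\rho_t(x)(e_c\otimes e_d)$ is
$$N^{-2}\sum_{i,j,k,l}\zeta^{ai+bj-ck-dl}\,\langle i,j|\rho_t(x)|k,l\rangle .$$
Substitute $k=i-u$, $j=i+J$ and $l=i+L$. The sum over $i$ vanishes unless $a+b\equiv c+d$ modulo $N$. In that case we are left with
$$\sum_{u=0}^{N-1}z^u\ \Big(\frac1N\sum_J\zeta^{(b-u)J}(x\zeta^J)_u\Big)\Big(\frac1N\sum_L\zeta^{(u-d)L}(x\zeta^{L+u+1})_{N-1-u}\Big).$$
By \eqref{bin1}, the first bracket vanishes unless $u\ge b$, and then it selects the term $p=u-b$. By \eqref{bin2}, the second vanishes unless $u\le d$, and then it equals $\binom du x^{d-u}$. Put $s=d-b$. Since $\binom du\binom up=\binom ds\binom sp$, the coefficient is
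$$x^s\binom ds z^b\sum_{p=0}^s(-1)^p\zeta^{p(p-1)/2}\binom sp z^p=x^s\binom ds z^{d-s}(z)_s.$$
This proves \eqref{pos}.

Now apply \eqref{pos} to the right side of \eqref{neg}, and collect the terms whose two summation indices add up to $n$. Use $(z)_s(z\zeta^s)_{n-s}=(z)_n$ and $\binom ds\binom{d-s}{n-s}=\binom dn\binom ns$. The coefficient of $e_{d-n}\otimes e_{[c+n]}$ is
$$x^n\binom dn z^{-n}(z)_n\sum_{s=0}^n(-1)^s\zeta^{s(s-1)/2+s(1-n)}\binom ns=x^n\binom dn z^{-n}(z)_n\,(\zeta^{1-n})_n .$$
It is $1$ for $n=0$ and $0$ for $n>0$. This proves \eqref{neg}.
\end{proof}

\subsection{The weights at $x=1$}
At a crossing, let $k_1,k_2,k_3,k_4$ be the lower left, lower right, upper right and upper left labels in the basis $|k\rangle$. Put
$$p_1=[k_2-k_1],\quad p_2=[k_3-k_2],\quad p_3=[k_4-k_3-1],\quad p_4=[k_1-k_4].$$

\begin{lem}\label{weights}
The corresponding entry of $R_t(1)^{\pm1}$ is $W_\pm$ if $p_1+p_2+p_3+p_4=N-1$, and $0$ otherwise.
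\end{lem}
\begin{proof}
For $R_t(1)$, take $(k,l,i,j)=(k_1,k_2,k_3,k_4)$ in \eqref{rho}. The two products are $(\zeta^{p_3+1})_u$ and $(\zeta^{p_1+1})_{N-1-u}$. They are nonzero exactly when $p_3+u\le N-1$ and $p_1\le u$. These conditions say that $u=p_1+p_2$ and $\sum p_i=N-1$.

In each of the $N-1$ factors write $1-\zeta^a=-\zeta^a(1-\zeta^a)^*$. Modulo $N$, the exponents $a$ add up to
$$u(j-i)+(N-1-u)(l-i)+N(N-1)/2-u.$$
Since $(-1)^{N-1}\zeta^{N(N-1)/2}=1$, the entry equals
$$\frac{t^u\zeta^{k-l}}{N}\ \frac{(\zeta)^*_{N-1-p_4}}{(\zeta)^*_{p_3}}\ \frac{(\zeta)^*_{N-1-p_2}}{(\zeta)^*_{p_1}}.$$
This is $W_+$ by \eqref{compl}.

The coefficients in \eqref{neg} are those of \eqref{pos} with $(\zeta,t)$ replaced by $(\zeta^{-1},t^{-1})$. The proof of \eqref{pos} and the computation above hold for any primitive root, and the Fourier basis for $\zeta^{-1}$ is the image of $(e_c)$ under $|k\rangle\mapsto|-k\rangle$. So the entry of $R_t(1)^{-1}$ is the entry of $R_{1/t}(1)$, formed with $\zeta^{-1}$, at the labels $(-k_2,-k_1,-k_4,-k_3)$. This substitution fixes $p_1,p_3$ and exchanges $p_2,p_4$, which gives $W_-$.
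\end{proof}

\subsection{The quantum group braiding}
Let $R^0_t$ be $R_t(1)$ with its overflowing entries deleted. Let $G_{\lambda,\lambda'}$ multiply $e_c\otimes e_d$ by $v^{(c-\lambda)d}$.

\begin{lem}\label{braiding}
On $V_\lambda\otimes V_{\lambda'}$ we have $P\Rr=v^{\lambda\lambda'/2}\,G_{\lambda',\lambda}\,R^0_t\,G_{\lambda,\lambda'}^{-1}$, where $t=v^{-2\lambda}$. Moreover $(R_t^0)^{-1}$ is $R_t(1)^{-1}$ with its overflowing entries deleted.
\end{lem}
\begin{proof}
Put $a=c+s\le N-1$, $b=d-s$ and $z=v^{2(c-\lambda)}$. The coefficient of $e_b\otimes e_a$ in $P\Rr(e_c\otimes e_d)$ is
$$v^{(\lambda-2a)(\lambda'-2b)/2+s(s-1)/2}\ \frac{\{d\}!}{\{b\}!\,\{s\}!}\ \prod_{i=0}^{s-1}\{\lambda-c-i\}.$$
The fraction is $v^{-sb}\binom ds$, and the product is $v^{s(\lambda-c)-s(s-1)/2}(z)_s$. Using $a=c+s$ and $d=b+s$, the coefficient becomes
$$v^{\lambda\lambda'/2}\,v^{(b-\lambda')a}\,v^{-(c-\lambda)d}\binom ds z^b(z)_s,$$
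as required. For the last claim, $R_t(1)$ is block triangular with respect to the sum of the two labels, and $R^0_t$ is its block diagonal part.
\end{proof}

\subsection{The Yang--Baxter equation and the enhancement}
\begin{lem}\label{ybe}
Write $R_i=R_{t_i}(1)$, where $t_1,t_2\in\C^*$. Then
$$(R_2\otimes1)(1\otimes R_1)(R_1\otimes1)=(1\otimes R_1)(R_1\otimes1)(1\otimes R_2).$$
\end{lem}
\begin{proof}
Define $\widehat R_t$ by \eqref{pos} with $x=1$, with a generic $q=v^2$ in place of $\zeta$, with all labels $c,d\ge0$ allowed, and without reducing $c+s$. The computation of Lemma \ref{braiding} applies to the untruncated modules and the universal R-matrix. On three strands the factors $G$ combine into the diagonal operator $\Phi$ of Lemma \ref{gauge}. So the operators $\widehat R_t$ satisfy the relation. Their entries are polynomials in $q$ and $t$, so they still satisfy it at $q=\zeta$.

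It remains to check that the surjection $e_c\mapsto e_{[c]}$ carries $\widehat R_t$ to $R_t(1)$. Write $d=d_0+Nd_1$ and $s=s_0+Ns_1$ with $d_0,s_0\in\Ii_N$. By the $q$-Lucas theorem, the Gaussian coefficient of $(d,s)$ vanishes if $s_0>d_0$, and otherwise it is $\binom{d_0}{s_0}\frac{d_1!}{s_1!\,(d_1-s_1)!}$. Also
$$z^{d-s}(z)_s=z^{d_0-s_0}(z)_{s_0}\ t^{N(d_1-s_1)}(1-t^N)^{s_1}.$$
The sum over $s_1$ contributes $(t^N+1-t^N)^{d_1}=1$, which leaves \eqref{pos} for $d_0$.
\end{proof}

\begin{lem}\label{unique}
Let $B$ be $R_t(1)$ or $P\,r(1;m,m)$. The two linear maps $\mu\mapsto{\rm Tr}_2(B^{\pm1}(1\otimes\mu))$ of ${\rm End}(V)$ are injective. Hence, for either sign, only the multiples of $X$ are sent to scalars.
\end{lem}
\begin{proof}
Let $\mu_{d,a}$ be the matrix unit sending $e_a$ to $e_d$. By \eqref{pos} and Lemma \ref{rewrite}, the first map sends $\mu_{d,a}$ to a combination of the $\mu_{d-s,[a-s]}$ with $0\le s\le d$. By \eqref{neg}, the second sends it to a combination of the $\mu_{[d+s],a+s}$ with $0\le s\le N-1-a$. In both cases the coefficient for $s=0$ is nonzero, so both maps are triangular and invertible. They send $X$ to nonzero scalars by Theorem \ref{compare} and (F1).
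\end{proof}

\end{document}
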